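# Boundary limits for jump processes via Fatou's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Song and Vondraček proved that ratios of nonnegative harmonic functions of a jump process converge at a boundary point of an arbitrary open set, and at infinity. We give a short proof whose main step is one application of Fatou's lemma. It treats finite and infinite points together, whether accessible or not, and needs no oscillation reduction. We also recover their description of the corresponding Martin boundary point under fewer hypotheses.

## 1. Introduction

**Previous results.** Bogdan [3] proved the existence of boundary limits of ratios of harmonic functions for isotropic stable processes in Lipschitz domains. Bogdan, Kulczycki and Kwaśnicki [4] extended this to arbitrary open sets. For general jump processes, finite boundary points were treated independently by Juszczyszyn and Kwaśnicki [5] and by Kim, Song and Vondraček [1, 2]. The latter authors also treated infinity. See [6, 7] for later work on particular Lévy processes. The underlying boundary Harnack estimate, which is a hypothesis in [1], is studied in [8, 9].

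The proofs for arbitrary open sets that I know follow [4] and have two branches.

- At an accessible point, one decomposes both functions according to the exit position, proves a perturbed contraction inequality for their relative oscillation, and iterates it along specially chosen radii [2, Propositions 2.5 and 2.11].
- At an inaccessible point, a separate argument shows that one long jump dominates [1, Theorems 2.4 and 2.8].

The main theorem of [1], its Theorem 1.1, is assembled from these four results.

**What is new.**

1. Section 3 replaces all four results by one argument. Beyond the hypotheses, it uses only the strong Markov property, the Lévy system formula and Fatou's lemma.
2. The uniform convergence of the jump kernel assumed in [1] is weakened to almost everywhere convergence.
3. Section 4 proves Theorems 1.2 and 1.4 of [1] on the Martin boundary, without the additional hypotheses in their parts (b).

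Formula (2) below is known for finite points [5] and for inaccessible infinity [1]. Applying a lower bound to $f-tg$ and $tg-f$ is a classical device. Bounding a harmonic function from below by its long jumps is the idea of the nonlocal half-Harnack inequality; see [10, §1.7]. Our contribution is Lemma 3, a bound of this kind for functions that are nonnegative only near the boundary point. We do not address uniformity of the convergence in the open set [4, 5, 7], which is not part of the theorem of [1].

**A misprint.** The arXiv version of [1] prints hypothesis E2 for the kernel $j$, but uses it for the dual kernel $\hat j$ in the proof of its Lemma 2.2. For symmetric processes there is no difference. We take the hypothesis as it is used there. Section 5 shows that this is necessary: with the literal reading the theorem is false.

## 2. Setting and statement

Let $(\mathfrak X,d,m)$ be a metric measure space in which bounded closed sets are compact and $m$ has full support. Let $X$ and $\hat X$ be Hunt processes in strong duality with respect to $m$. As in [1], both are Feller and strong Feller, and semipolar sets are polar. Their jump intensities are $j(x,y)m(dy)$ and $\hat j(x,y)m(dy)$, where $\hat j(x,y)=j(y,x)>0$ for $x\ne y$.

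Hats refer to $\hat X$. We write $\tau_U$ for the exit time from $U$ and $G_U$ for the Green function, extended by zero off $U\times U$. Put
$$\hat P_U(x,y)=\int_U\hat G_U(x,z)\hat j(z,y)\,m(dz).$$
Functions are Borel and vanish at the cemetery. We call $u:\mathfrak X\to[0,\infty)$ *regular harmonic* in $U$ if $u(x)=\hat{\mathbb E}_x u(\hat X_{\tau_U})$ for $x\in U$. By the strong Markov property, this passes to open subsets of $U$. We say that $u$ *vanishes off $U$ in $V$* if $u=0$ on $V\setminus U$, except possibly at points of $\partial U$ that are irregular for $\hat X$.

### 2.1. The theorem of Kim, Song and Vondraček

Fix $z_0\in\mathfrak X$ and $R>0$, and write $B_r=B(z_0,r)$. The hypotheses at $z_0$ are as follows.

- **C1.** For $0<r_1<r_2<R$, $x\in B_{r_1}$ and $y\notin B_{r_2}$, we have $j(x,y)\asymp j(z_0,y)$ and $\hat j(x,y)\asymp\hat j(z_0,y)$, with constants depending only on $r_2/r_1$.
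- **E1.** For each $r\in(0,R)$, $j(y,z)/j(y,z_0)\to1$ as $z\to z_0$, uniformly for $d(z_0,y)>r$.
- **F1.** Let $a\in(\frac12,1)$ and $r<R$. If $u$ is regular harmonic in an open set $U\subset B_r$ and vanishes off $U$ in $B_r$, then, with constants depending only on $a$,
$$u(x)\asymp\hat{\mathbb E}_x\tau_U\int_{\overline B_{ar/2}^{\,c}}\hat j(z_0,y)u(y)\,m(dy),\qquad x\in U\cap B_{r/8}.$$

The hypotheses at infinity are as follows.

- **C2.** The comparisons in C1 hold for $R\le r_1<r_2<\infty$.
- **E2.** For each $r>R$, $\hat j(z,y)/\hat j(z,z_0)\to1$ as $z\to\infty$, uniformly for $y\in B_r$.
- **F2.** Let $a\in(1,2)$ and $r\ge R$. If $u$ is regular harmonic in an open set $U\subset\overline B_r^{\,c}$ and vanishes off $U$ in $\overline B_r^{\,c}$, then, with constants depending only on $a$,
$$u(x)\asymp\hat P_U(x,z_0)\int_{B_{2ar}}u\,dm,\qquad x\in U\cap\overline B_{8r}^{\,c}.$$

**Theorem A** ([1, Theorem 1.1]). *Let $D$ be open, and suppose that one of the following holds.*

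*(a) $\xi=z_0\in\partial D$, conditions C1, E1, F1 hold, and $V=B_r$ with $r\le R$.*

*(b) $\xi=\infty$, $D$ is unbounded, conditions C2, E2, F2 hold, and $V=\overline B_r^{\,c}$ with $r>R$.*

*If $f$ and $g$ are regular harmonic in $D\cap V$ and vanish off $D$ in $V$, then $\lim_{D\ni x\to\xi}f(x)/g(x)$ exists and is finite.*

It is understood that $g$ is not identically zero on $D$ near $\xi$, since otherwise the quotient is undefined.

The irregular boundary points form a polar set, which is charged neither by $m$ nor by exit distributions. We may therefore redefine $f$ and $g$ so that they vanish on all of $V\setminus D$.

### 2.2. One notation for both cases

| | $\xi=z_0$ | $\xi=\infty$ |
|---|---|---|
| $V_s$ (near $\xi$) | $B_s$ | $\overline B_{1/s}^{\,c}$ |
| $A_s$ (away from $\xi$) | $\overline B_s^{\,c}$ | $B_{1/s}$ |
| $\mu(dy)$ | $\mathbf 1_{y\ne z_0}\,\hat j(z_0,y)\,m(dy)$ | $m(dy)$ |
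| $w(z)$ | $1$ | $\hat j(z,z_0)$ |
| $k(z,y)$ | $\hat j(z,y)/\hat j(z_0,y)$ | $\hat j(z,y)/\hat j(z,z_0)$ |

As $s\downarrow0$, the sets $A_s$ increase to a set of full $\mu$-measure. Also, $A_s\cup V_\rho=\mathfrak X$ whenever $s<\rho$.

Put $U_s=D\cap V_s$, which is nonempty, and $\tau_s=\tau_{U_s}$. Define
$$e_s(x)=\int_{U_s}\hat G_{U_s}(x,z)w(z)\,m(dz),\qquad I_s(u)=\int_{A_s}u\,d\mu .$$
Thus $e_s(x)$ equals $\hat{\mathbb E}_x\tau_s$ in the first case and $\hat P_{U_s}(x,z_0)$ in the second. The set $A_{2s}$ is at positive distance from $U_s$. So for $x\in U_s$ and $u\ge0$, the Lévy system (Ikeda–Watanabe) formula reads
$$\hat{\mathbb E}_x\big[u(\hat X_{\tau_s});\,\hat X_{\tau_s}\in A_{2s}\big]=\int_{U_s}\hat G_{U_s}(x,z)w(z)\Big(\int_{A_{2s}}k(z,y)u(y)\,\mu(dy)\Big)m(dz).\tag{1}$$

Let $\mathcal H$ be the class of functions that, for some $s$, are regular harmonic in $U_s$ and zero on $V_s\setminus D$. We use only the following consequences of the hypotheses.

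- **(C)** There is $c\ge1$ such that $c^{-1}\le k\le c$ on $U_s\times A_{2s}$ for all small $s$.
- **(E)** For $\mu$-almost every $y$, $k(z,y)\to1$ as $D\ni z\to\xi$.
- **(F)** For each $u\in\mathcal H$ and $\theta\in(\frac14,\frac12)$, there is $C$ such that for all small $s$,
$$C^{-1}e_s(x)I_{\theta s}(u)\le u(x)\le Ce_s(x)I_{\theta s}(u),\qquad x\in U_{s/8}.$$

For (C), take $(r_1,r_2)=(s,2s)$ in C1, or $(r_1,r_2)=(\frac1{2s},\frac1s)$ in C2. Condition (E) follows from E1 or E2. For (F), take $U=U_s$, with $(r,a)=(s,2\theta)$ in F1 or $(r,a)=(\frac1s,\frac1{2\theta})$ in F2.

For small $s$ we have $0<e_s<\infty$ on $U_s$. Positivity holds because $\tau_s>0$ and $w>0$. Finiteness holds because (1) with $u=1$ gives $e_s(x)\mu(A_{2s})\le c$.

Hence (F) shows that $I_s(u)<\infty$ for every $u\in\mathcal H$ and every $s>0$. It also shows that $u>0$ on $D$ near $\xi$ if $\int u\,d\mu>0$, and that $u=0$ there otherwise. Theorem A is therefore contained in the following statement.

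**Theorem 1.** *Assume (C), (E) and (F). If $f,g\in\mathcal H$ and $\int g\,d\mu>0$, then*
$$\lim_{D\ni x\to\xi}\frac{f(x)}{g(x)}=\lim_{s\downarrow0}\frac{I_s(f)}{I_s(g)}.\tag{2}$$
*Both limits exist and are finite. They are positive if $\int f\,d\mu>0$.*

## 3. Proof of Theorem 1

**Lemma 2.** *There is $K$ such that $g\le K\,I_{2s}(g)\,e_s$ on $U_{s/8}$ for all small $s$.*

*Proof.* Compare (F) for $\theta=0.3$ and for $\theta=0.4$ at any one point of $U_{s/8}$. This gives a constant $C'$ with $I_t(g)\le C'I_{4t/3}(g)$ for all small $t$. Since $0.3\,(4/3)^7>2$, we get $I_{0.3s}(g)\le (C')^7I_{2s}(g)$. Insert this in the upper bound of (F). ∎

Set $\kappa=1/(2c)$ and $\delta=\kappa/K$.

**Lemma 3.** *Let $h$ be a real linear combination of $f$ and $g$ that is nonnegative on $D$ near $\xi$. Then*
$$\liminf_{D\ni x\to\xi}\frac{h(x)}{g(x)}\ \ge\ \delta\,\limsup_{s\downarrow0}\frac{I_s(h)}{I_s(g)}.\tag{3}$$

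*Proof.* The left side is nonnegative, so we may assume that the right side is positive. Choose $\rho$ with $h\ge0$ on $V_\rho$. The negative part $h^-$ vanishes outside $A_{\rho/2}$, so it is $\mu$-integrable. For $s<\rho$, the quantity $I_s(h)$ increases to $\int h\,d\mu$ as $s\downarrow0$. Hence $\int h\,d\mu\in(0,\infty]$.

We claim that for all small $s$,
$$\int_{A_{2s}}\big(k(z,y)-\kappa\big)h(y)\,\mu(dy)>0\qquad\text{for every }z\in U_s.\tag{4}$$
If not, (4) fails along some $s_n\to0$ and $z_n\in U_{s_n}$. By (C), the functions $\mathbf 1_{A_{2s_n}}(k(z_n,\cdot)-\kappa)h$ are bounded below by the integrable function $-ch^-$. By (E), they converge almost everywhere to $(1-\kappa)h$. By Fatou's lemma, the lower limit of their integrals is at least $(1-\kappa)\int h\,d\mu>0$. This contradiction proves (4).

Now let $s$ be small and $x\in U_{s/8}$. Since $h\ge0$ outside $A_{2s}$, formulas (1) and (4) give
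$$h(x)=\hat{\mathbb E}_xh(\hat X_{\tau_s})\ \ge\ \hat{\mathbb E}_x\big[h(\hat X_{\tau_s});\,\hat X_{\tau_s}\in A_{2s}\big]\ \ge\ \kappa\,e_s(x)I_{2s}(h)>0.$$
Here (1) applies to $h$ by linearity, because it is finite for $f$ and for $g$. By Lemma 2,
$$\frac{h(x)}{g(x)}\ge\delta\,\frac{I_{2s}(h)}{I_{2s}(g)}.$$
Let $x\to\xi$ and then $s\downarrow0$. ∎

*Proof of Theorem 1.* Let $\ell\le L$ be the lower and upper limits of $f/g$ at $\xi$. Applying (F) to $f$ and $g$ at one fixed small $s$ shows that $L<\infty$, and that $\ell>0$ if $\int f\,d\mu>0$.

Put $q_s=I_s(f)/I_s(g)$. Apply Lemma 3 to $f-tg$ with $t<\ell$, and to $t'g-f$ with $t'>L$:
$$\ell-t\ge\delta\Big(\limsup_{s\downarrow0}q_s-t\Big),\qquad t'-L\ge\delta\Big(t'-\liminf_{s\downarrow0}q_s\Big).$$
The constant $\delta$ does not depend on $t$ or $t'$. Letting $t\uparrow\ell$ and $t'\downarrow L$ gives
$$L\le\liminf_{s\downarrow0}q_s\le\limsup_{s\downarrow0}q_s\le\ell .$$
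So all four numbers are equal. This proves Theorem 1, and with it Theorem A. ∎

**Remark.** If $\int g\,d\mu=\infty$, then (E) is not needed, in agreement with [2, 5]. Indeed, positivity of the right side of (3) then forces $\int h\,d\mu=\infty$. The integral in (4) is at least $\kappa I_{2s}(h^+)-c\int h^-d\mu$, which tends to infinity.

## 4. The Martin boundary

Let $D$ be Greenian, that is, let $G=G_D$ be finite off the diagonal. The killed process $X^D$ is then transient. Fix $x_0\in D$ and write $G\nu(x)=\int G(x,y)\,\nu(dy)$. In our notation, the definition in [1] says that $\xi$ is *accessible* if $G\mu\equiv\infty$ on $D$.

A function $u:D\to[0,\infty)$ is *harmonic for $X^D$* if $u(x)=\mathbb E_xu(X^D_{\tau_W})$ for all open $W\Subset D$ and $x\in W$. It is *minimal* if every nonnegative harmonic minorant is a multiple of it.

**Theorem 4.** *Assume (C), (E) and (F). For every $x\in D$, the limit*
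$$M(x)=\lim_{D\ni y\to\xi}\frac{G(x,y)}{G(x_0,y)}$$
*exists in $(0,\infty)$, and exactly one Martin boundary point is associated with $\xi$. If $\xi$ is inaccessible, then $M=G\mu/G\mu(x_0)$, and $M$ is not harmonic. If $\xi$ is accessible, then $M$ is minimal harmonic for $X^D$.*

For the minimality criterion, [1, 2] also assume F1 or F2 for $X$, off-diagonal bounds on $G$, and decay of $G$ at regular boundary points and at infinity. None of these is needed here. The last step of our proof is the classical argument with reduced functions from Martin boundary theory.

Let $H_O$ and $\hat H_O$ be the hitting kernels of a Borel set $O\subset D$ for the two killed processes. We use these standard facts [11, Chapters II and VI; 12; 13].

- **(P1)** The function $G(\cdot,y)$ is excessive for $X^D$, and Hunt's switching identity holds:
$$\int H_O(x,dz)\,G(z,y)=\int\hat H_O(y,dz)\,G(x,z).$$
- **(P2)** Nonnegative harmonic functions of $X^D$ are excessive. An excessive function $u$ satisfies $H_Ou\le u$. By transience, it is an increasing limit of potentials $G(\varphi_nm)$ with $\varphi_n\ge0$.
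- **(P3)** The Martin compactification is a compact metric space containing $D$ as an open subspace. The kernels $G(x,\cdot)/G(x_0,\cdot)$ extend continuously to its boundary and separate the boundary points.

*Proof.* **Existence.** Put $g_x=G(x,\cdot)$. If $x\notin\overline{U_s}$, then (P1) with $O=D\setminus U_s$ gives $g_x(y)=\hat{\mathbb E}_yg_x(\hat X_{\tau_s})$ for $y\in U_s$. Thus $g_x\in\mathcal H$. (If $G(x,x)=\infty$, this identity shows that $x$ has no exit mass, and hence no $\mu$-mass by (1). We then reset that one value to zero when applying Section 3.) By Theorem 1, $M$ exists and
$$M_s(x):=\frac{I_s(g_x)}{I_s(g_{x_0})}\longrightarrow M(x)\in(0,\infty)\qquad\text{as }s\downarrow0.\tag{5}$$
By (P3), all sequences in $D$ tending to $\xi$ converge to one Martin boundary point, whose kernel is $M$.

**Inaccessible $\xi$.** By (5), $G\mu$ is finite everywhere on $D$ and $M=G\mu/G\mu(x_0)$. For $x\in W\Subset D$, the strong Markov property gives
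$$M(x)-\mathbb E_xM(X^D_{\tau_W})=\frac{G_W\mu(x)}{G\mu(x_0)}>0.$$
So $M$ is not harmonic.

**Accessible $\xi$: harmonicity.** Let $s$ be small. For all $x\in D$ and $y\in U_{s/8}$, (P1), (P2), (1) and (C) give
$$G(x,y)\ge\hat{\mathbb E}_yg_x(\hat X_{\tau_s})\ge c^{-1}e_s(y)I_{2s}(g_x).$$
Divide by the bound of Lemma 2 for $g_{x_0}$ and let $y\to\xi$. This yields
$$M_{2s}\le cKM\quad\text{on }D,\text{ for all small }s.\tag{6}$$

Fix $r>0$ and write $H=H_{U_r}$. By (P1) and (P2), $HG(\cdot,y)\le G(\cdot,y)$, with equality for $y\in U_r$. Since $D\setminus U_r\subset A_{r/2}$ and $G\mu(x_0)=\infty$,
$$0\le M_s(x)-HM_s(x)\le\frac{I_{r/2}(g_x)}{I_s(g_{x_0})}\longrightarrow0\qquad\text{as }s\downarrow0.$$
Fatou's lemma gives $HM\le M<\infty$. So (6) justifies dominated convergence, and
$$H_{U_r}M=M\qquad\text{for every }r>0.\tag{7}$$
Any open $W\Subset D$ is disjoint from $U_r$ for small $r$. Hence (7) and the strong Markov property at $\tau_W$ show that $M$ is harmonic.

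**Accessible $\xi$: minimality.** Let $u$ be harmonic with $0\le u\le M$. Both $u$ and $M-u$ are excessive, so (7) forces $H_{U_r}u=u$ for every $r$. Given $x\in D$ and $\varepsilon>0$, choose $r$ so that
$$|G(x,y)-M(x)G(x_0,y)|\le\varepsilon\,G(x_0,y),\qquad y\in U_{2r}.\tag{8}$$
Take potentials $G(\varphi_nm)\uparrow u$, and put
$$\nu_n=\int\hat H_{U_r}(y,\cdot)\,\varphi_n(y)\,m(dy).$$
This measure is carried by $D\cap\overline{U_r}\subset U_{2r}$. By (P1),
$$G\nu_n=H_{U_r}G(\varphi_nm)\uparrow H_{U_r}u=u.$$
Integrating (8) against $\nu_n$ and letting $n\to\infty$ gives $|u(x)-M(x)u(x_0)|\le\varepsilon u(x_0)$. Hence $u=u(x_0)M$. ∎

## 5. Why E2 must refer to the dual kernel

This section is not used above. It shows that Theorem A(b) fails if E2 is imposed on $j$ instead of $\hat j$.

Let $\mathfrak X=\{0,1,2,\dots\}$ with the usual distance and counting measure, and let $z_0=0$ and $R=1$. Put $\beta=\mathbf 1_{\{0\}}-\mathbf 1_{\{1\}}$. Put $\alpha(0)=\alpha(1)=0$, and for $z\ge2$ let $\alpha(z)=\frac14$ if $z$ is even and $\alpha(z)=-\frac12$ if $z$ is odd. For $z\ne y$ define
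$$\hat j(z,y)=j(y,z)=2^{-\max(z,y)}\big(1+\alpha(z)\beta(y)\big).$$

**Standing assumptions.** We have $\sum_y\beta(y)=\sum_z2^{-z}\alpha(z)=0$, so both kernels have total rate $(z+1)2^{-z}$ at $z$. The two generators are therefore transposes of each other, and they are bounded operators on $C_0(\mathfrak X)$. They define Feller chains in duality. The strong Feller property is automatic on a discrete space, and semipolar sets are empty.

**C2 and the literal E2.** Condition C2 holds because $\frac12\le1+\alpha\beta\le\frac32$. If $z>\max(y,1)$, then $j(z,y)=2^{-z}=j(z,0)$. So E2 holds for $j$.

**F2.** Let $U$ and $u$ be as in F2. Put $J=\overline B_r$, an initial segment with at least $r$ points. For $z\in U$ and $y\in J$, the ratio $\hat j(z,y)/\hat j(z,0)$ lies in $[\frac13,3]$. Hence so does $\hat P_U(x,y)/\hat P_U(x,0)$, and
$$\tfrac13\hat P_U(x,0)\sum_Ju\le u(x)\le3\hat P_U(x,0)\sum_Ju,\qquad x\in U.$$
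Since $\sum_{y\in J}\hat P_U(x,y)\le1$, we have $\hat P_U(x,0)\le3/r$. Thus $u\le(9/r)\sum_Ju$ on $U$. The ball $B_{4r}$ has at most $5r$ points, so
$$\sum_Ju\le\sum_{B_{2ar}}u\le46\sum_Ju.$$
This proves F2.

**Failure of the limit.** Let $D=\{n^3:n\ge2\}$. For $i=0,1$, let $f_i(x)=\hat{\mathbb P}_x(\hat X_{\tau_D}=i)$ on $D$, and $f_i=\mathbf 1_{\{i\}}$ off $D$. These functions are as in Theorem A(b) with $r=2$. Conditioning on the first jump gives
$$(x+1)f_i(x)=1+\alpha(x)\beta(i)+\sum_{y\in D\setminus\{x\}}2^{-(y-x)^+}f_i(y),\qquad x\in D.$$
Since $f_i\le1$, this yields $f_i(n^3)\le(n+1)/n^3$. Thus $S_i=\sum_Df_i$ is finite, and the sum in the last display tends to $S_i$ as $x\to\infty$. Consequently $f_0(n^3)/f_1(n^3)$ tends to
$$\frac{5/4+S_0}{3/4+S_1}\quad\text{along even }n,\qquad\qquad\frac{1/2+S_0}{3/2+S_1}\quad\text{along odd }n.$$
The first number is strictly larger, so $f_0/f_1$ has no limit at infinity.
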